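\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbf{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lem}{\sc Lemma}
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{cor}[lem]{\sc Corollary}
\newtheorem{thm}[lem]{\sc Theorem}
\newtheorem{df}[lem]{\sc Definition}

\begin{document}

\title{Phase transitions in the codimensions of matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the codimensions $c_n(M_k(\CC))$ when the size $k$ of the matrices grows with the degree $n$. There is a sharp transition at $n=k^2/4$. Below it $c_n\sim n!$, and the multilinear polynomials form a vanishing proportion of the multilinear trace polynomials. Above it they form almost all of them. Thus Regev's theorem that codimensions and trace codimensions are asymptotically equal holds uniformly for $n\geq(1/4+\epsilon)k^2$, and $1/4$ is best possible.

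More generally we find the asymptotics of the graded codimensions for every elementary grading by a finite group, as the blocks grow in fixed proportions. There is one transition for each block size. The proofs estimate the linear span of the Eulerian cycles of a directed graph.
\end{abstract}

\footnotetext{{\it 2020 Mathematics Subject Classification:} Primary 16R10, 16R30; Secondary 16W50, 05C45, 20C30.}
\footnotetext{{\it Keywords:} matrix algebra, graded codimension, trace identity, Eulerian cycle, Plancherel measure.}

\section{Introduction.}

Let $G$ be a finite group and let $k_g$, $g\in G$, be nonnegative integers with sum $k$. Divide the matrices of $A=M_k(\CC)$ into blocks, the block $A_{u,v}$ having size $k_u\times k_v$, and give $A_{u,v}$ the degree $u^{-1}v$. This is an {\it elementary} $G$--grading of $A$. The trivial group gives the ungraded algebra, and the choice $k_g=1$ for all $g$ gives the crossed product grading studied by Haile and Natapov \cite{HN}.

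Let $P_n^G$ be the space spanned by the monomials $x_{i_1,g_1}\cdots x_{i_n,g_n}$ with $\{i_1,\dots,i_n\}=\{1,\dots,n\}$ and $g_j\in G$. The graded codimension $c_n^G(A)$ is the dimension of $P_n^G$ modulo the graded identities of $A$. For the trivial group we write $c_n(A)$.

We first recall what is known when $A$ is fixed and $n\to\infty$. Let $d_\lambda$ be the degree of the irreducible character $\chi_\lambda$ of a symmetric group, and put
$$t_n(k)=\sum d_\lambda^2,$$
the sum being over the Young diagrams with $n$ boxes and at most $k$ rows. By the work of Procesi \cite{P} and Razmyslov \cite{Ra}, $t_{n+1}(k)$ is the dimension of the space of multilinear trace polynomials of degree $n$ on $M_k(\CC)$. Regev \cite{R2} proved that
\begin{equation}\label{regev}
c_n(M_k(\CC))\sim t_{n+1}(k),
\end{equation}
and his asymptotic formula for $c_n(M_k(\CC))$ comes from evaluating the right hand side \cite{R1}. The graded counterpart of $t_n(k)$ is
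\begin{equation}\label{tG}
t^G_N(A)=\sum_{\sum N_g=N}\left(\frac{N!}{\prod_g N_g!}\right)^2\prod_{g\in G}t_{N_g}(k_g).
\end{equation}
For the crossed product grading this is the number of balanced directed graphs on $G$ with $N$ labeled edges. Haile and Natapov showed that almost all of these graphs have an Eulerian cycle, and obtained
\begin{equation}\label{hn}
c_n^G(A)\sim \frac{1}{|G|}\,t^G_{n+1}(A).
\end{equation}
Karasik and Shpigelman \cite{KS} then found the order of growth of $c_n^G$ for every finite dimensional $G$--simple algebra.

These results do not say in which degree the asymptotic behavior sets in. The proof of (\ref{regev}) uses Formanek's comparison \cite{F} of cocharacter multiplicities for diagrams with $k^2$ rows, and so gives nothing for $n<k^2$. In low degrees (\ref{regev}) is far from true: for $n<k$ its two sides are $n!$ and $(n+1)!$. In this paper we let $k$ vary with $n$. For every $\epsilon>0$ we prove that, as $n\to\infty$ and uniformly in $k$,
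\begin{equation}\label{ordinary}
c_n(M_k(\CC))\sim
\begin{cases}
n! & \text{if } n\leq (\frac14-\epsilon)k^2,\\[2pt]
t_{n+1}(k) & \text{if } n\geq (\frac14+\epsilon)k^2.
\end{cases}
\end{equation}
So at $n=k^2/4$ the ratio $c_n/t_{n+1}$ passes from about $1/n$ to about $1$. The first line of (\ref{ordinary}) follows easily from the theorem of Logan and Shepp \cite{LS} and of Vershik and Kerov \cite{VK} on longest increasing subsequences. The second line is the main point.

The graded case has more transitions. Fix nonnegative integers $a_g$, not all zero, put $V=\{g: a_g>0\}$, and let $k_g=ma_g$. Thus $A$ is the tensor product of a fixed graded matrix algebra with $M_m(\CC)$. Suppose that $n\to\infty$ and $n/m^2\to\alpha$, where $0<\alpha<\infty$. There is a unique $z>0$ such that
\begin{equation}\label{z}
\sum_{g\in G}u_g=\alpha,\qquad\text{where}\quad u_g=\tfrac14\, b_g(2z-b_g),\quad b_g=\min(a_g,z).
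\end{equation}
Put
\begin{equation}\label{gamma}
\gamma=\frac1\alpha\sum_{a_g<z}u_g,\qquad H=\{h\in G: b_{hg}=b_g \text{ for all } g\in G\}.
\end{equation}
We also allow $\alpha=\infty$, and then take $z=\infty$, $b_g=a_g$ and $\gamma=1$. Our main result, Theorem \ref{main}, says that if $z$ is not one of the $a_g$, then
\begin{equation}\label{graded}
c_n^G(A)\sim
\begin{cases}
\dfrac{|V|^{n+1}}{|H|}\,n! & \text{if } \gamma=0,\\[10pt]
\dfrac{\gamma}{|H|}\,t^G_{n+1}(A) & \text{if } \gamma>0.
\end{cases}
\end{equation}
The known formulas (\ref{regev}) and (\ref{hn}) are instances of the case $\alpha=\infty$, with $m$ fixed. We do not treat the finitely many critical values of $\alpha$.

Two features of (\ref{graded}) deserve comment. First, the constant $\gamma$ jumps each time $z$ passes a block size, and between the first and the last jump it lies strictly between $0$ and $1$. Second, the last transition occurs at
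$$n\sim\tfrac12\,k\max_g k_g-\tfrac14\dim A_e .$$
So the identity component $A_e$, which governs the polynomial factor of $c_n^G(A)$ for fixed $A$ \cite{HN,KS}, also enters the degree from which traces add almost nothing.

As in \cite{HN}, we regard a monomial as an Eulerian cycle of a graph (Section \ref{sec:graphs}). When the blocks are larger than $1\times1$, different Eulerian cycles of one graph no longer give the same function, and counting graphs must be replaced by computing a rank. In Section \ref{sec:diagrams} we show that relations are plentiful at a vertex $v$ once its degree exceeds $(1/4+\epsilon)k_v^2$. In Section \ref{sec:span} we use these relations to replace a family of cycles by a single cycle. The long cycles are merged by a character estimate, and the short ones are absorbed one edge at a time. The codimensions are computed in Section \ref{sec:codim}.

\section{Graded monomials and Eulerian cycles.}\label{sec:graphs}

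By a {\it graph} we mean a directed graph $\Gamma$ with vertex set $G$ and edges labeled $1,\dots,N$, loops and multiple edges being allowed. Let $I_v$ and $O_v$ be the sets of edges that end and that start at $v$. All our graphs are {\it balanced}, that is, $|I_v|=|O_v|=N_v$ for each $v$. We call $\NN=(N_v)$ the degree vector. There are $(N!/\prod N_v!)^2$ graphs with degree vector $\NN$.

A {\it transition} of $\Gamma$ is a permutation $\sigma\in S_N$ such that, for every $i$, the edge $\sigma(i)$ starts where the edge $i$ ends. The Eulerian cycles of $\Gamma$ are the transitions that are $N$--cycles. Let $W(\Gamma)$ be the Hilbert space with the transitions as an orthonormal basis, and let $E(\Gamma)$ be the subspace spanned by the Eulerian cycles.

The transitions form a single coset $\sigma\prod_vS(I_v)=\prod_vS(O_v)\,\sigma$. Write $e_\lambda$ for the central idempotent of a diagram $\lambda$. Right multiplication by $e_\lambda\in\CC S(I_v)$ and left multiplication by $e_\lambda\in\CC S(O_v)$ are the same operator on $W(\Gamma)$. Let $\Pi_v$ be the sum of these operators over the diagrams with at most $k_v$ rows, and let $\Pi_\Gamma=\prod_v\Pi_v$. This is an orthogonal projection of rank $\prod_v t_{N_v}(k_v)$, so that
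$$t_N^G(A)=\sum_\Gamma\rk\Pi_\Gamma .$$

The group $G$ acts freely on graphs by left translation of the vertices. The translates $g\Gamma$ all have the same transitions, so the projections $\Pi_{g\Gamma}$ all act on $W(\Gamma)$. The following proposition combines the construction of \cite{HN} with the description of trace identities in \cite{P,Ra}.

\begin{prop}\label{reduction}
Let $N=n+1$. Let $\rho(\Gamma)$ be the rank of the map $f\mapsto(\Pi_{g\Gamma}f)_{g\in G}$ on $E(\Gamma)$. Then $c_n^G(A)=\sum\rho(\Gamma)$, where $\Gamma$ runs over representatives of the $G$--orbits of graphs with $N$ edges.
\end{prop}

\begin{proof}
To $x_{i_1,g_1}\cdots x_{i_n,g_n}$ attach the path through $e,g_1,g_1g_2,\dots$ with edges $i_1,\dots,i_n$, and close it up with an edge labeled $N$. Each orbit contains exactly one graph in which the edge $N$ ends at $e$. This identifies $P_n^G$ with the direct sum of the spaces $E(\Gamma)$ over the orbits.

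A polynomial $f$ is an identity if and only if $\tr(fx_N)=0$ whenever each of the $N$ variables is taken from a single block. Here we substitute for $x_{i,g}$ with $g$ the degree of the $i$th block, and send the other $x_{i,g'}$ to zero. If the $i$th block is $A_{u,v}$, draw the edge $i$ from $u$ to $v$, and call the result $\Gamma$. A monomial contributes only if its graph is a translate of $\Gamma$.

On these blocks a transition $\sigma$ defines the function $\prod\tr(x_ix_{\sigma(i)}\cdots)$, with one factor for each cycle. This function contracts, at each vertex $v$, $N_v$ copies of $\CC^{k_v}$ with $N_v$ copies of its dual. By Schur--Weyl duality a linear combination of transitions gives the zero function exactly when it is killed by $\Pi_\Gamma$.
\end{proof}

It will be convenient to treat all the graphs with degree vector $\NN$ at once. Let $W$, $E$ and $\Pi$ be the direct sums of the $W(\Gamma)$, $E(\Gamma)$ and $\Pi_\Gamma$ over these graphs. A basis vector of $W$ is a pair $\delta=(\sigma,\omega)$. Here $\sigma\in S_N$ is arbitrary, and $\omega$, which assigns to each edge its endpoint, is an arbitrary map with fibers of sizes $N_v$. In particular $\dim E=\dim W/N$. For every basis vector we have
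\begin{equation}\label{diagonal}
\|\Pi\delta\|^2=\prod_v\frac{t_{N_v}(k_v)}{N_v!}.
\end{equation}

\section{Young diagrams with at most $k$ rows.}\label{sec:diagrams}

In this section we work at a single vertex, and write $n$ and $k$ for $N_v$ and $k_v$, and $t_n$ for $t_n(k)$. A diagram $\lambda$ with $n$ boxes and at most $k$ rows is given the probability $d_\lambda^2/t_n$.

The content of the box in row $i$ and column $j$ is $j-i$. Let $\lambda\pm x$ be the diagram obtained by adding or removing a box of content $x$, and put $d_{\lambda\pm x}=0$ if this is impossible. The numbers
$$p_x(\lambda)=\frac{d_{\lambda+x}}{(n+1)d_\lambda}$$
have sum $1$. They are the transition probabilities of the Plancherel growth process. By the branching rule, if we delete from $e_\nu\in\CC S_{n+1}$ the permutations outside $S_n$, what remains is
\begin{equation}\label{restrict}
\sum_{\lambda+x=\nu}p_x(\lambda)e_\lambda .
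\end{equation}

We are mainly interested in $p(\lambda)=p_{-k}(\lambda)$, the probability that the next box falls in row $k+1$. Let $l_i=\lambda_i+k-i$ and
$$p(\lambda,s)=\prod_{i=1}^k\frac{l_i+s}{l_i+s+1}.$$
The hook formula gives $p(\lambda)=p(\lambda,0)$, so $p$ does not decrease when a box is added in the first $k$ rows. It also gives Kerov's partial fraction expansions \cite{K}, which in our notation read
\begin{equation}\label{kerov}
\sum_x\frac{p_x(\lambda)}{k+s+x}=\frac{p(\lambda,s)}{s},\qquad
k+s-n\sum_x\frac{d_{\lambda-x}/d_\lambda}{k+s+x}=\frac{s}{p(\lambda,s)}.
\end{equation}

\begin{lem}\label{easy}
Let $\theta_n=t_{n+1}/((n+1)t_n)$.

(a) $\theta_n=\EE(1-p)$, and $1-e^{-k^2/(n+k^2)}\leq\theta_n\leq k^2/n$.

(b) $\EE\,p_x^2\leq 1/(n+1)$ for each $x>-k$, and $\EE\sum_{x>-k}p_x^2\leq k/(n+1)$.
\end{lem}

\begin{proof}
Summing $d_\lambda d_{\lambda+x}$ over $\lambda$ and $x>-k$ gives $t_{n+1}$, which is the equality in (a). We have $p\leq\exp(-\sum 1/(l_i+1))$ and $\sum(l_i+1)\leq n+k^2$, so the lower bound follows from the Cauchy--Schwarz inequality. At most $k$ boxes can be removed from a diagram or added in its first $k$ rows. Hence $d_\nu^2\leq k\sum_xd_{\nu-x}^2$ and $t_{n+1}\leq k^2t_n$.

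For (b) we argue as in \cite{VK}. The map $\lambda\mapsto\lambda+x$ is injective, so $\EE\,p_x^2\leq t_{n+1}/((n+1)^2t_n)\leq1/(n+1)$. The same holds if we fix the row of the new box instead of its content, and there are $k$ rows.
\end{proof}

For the rest of the section we assume that $n\to\infty$ and $n/k^2\to\alpha$, with $1/4<\alpha\leq\infty$. Put
$$c=\frac13\Big(1-\frac{k}{2\sqrt n}\Big)^2\ \text{ if }\alpha<\infty,\qquad c=1-\frac{k}{\sqrt n}\ \text{ if }\alpha=\infty.$$
In both cases $c$ has a positive limit.

\begin{df}
A diagram $\lambda$ with $n$ boxes and at most $k$ rows is {\rm regular} if $p(\lambda)\geq c$ and $\sum_{x>-k}p_x(\lambda)^2\leq n^{-1/3}$.
\end{df}

The constant $1/4$ enters through the next lemma. Its proof compares the two formulas (\ref{kerov}), in the manner of the discrete loop equations of \cite{BGG}.

\begin{lem}\label{regular}
The probability that $\lambda$ is regular tends to $1$.
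\end{lem}

\begin{proof}
Markov's inequality and Lemma \ref{easy} take care of the second condition, and also of the first when $\alpha=\infty$. So let $\alpha<\infty$.

Choose a pair $\lambda$, $\mu=\lambda-x$ with probability $d_\lambda d_\mu/t_n$. Then $\lambda$ has its usual distribution. By the Cauchy--Schwarz inequality any given value of $x$ has probability at most $(t_{n-1}/t_n)^{1/2}$, which is $O(n^{-1/2})$ by Lemma \ref{easy}(a). For $s\geq0$ the products $p(\lambda,s)$ and $p(\mu,s)$ differ in one factor, and that factor changes by at most $(k+x)^{-2}$. Since $k+x\geq1$, we get
\begin{equation}\label{slow}
\EE\,|p(\lambda,s)-p(\mu,s)|=O(n^{-1/2})\quad\text{uniformly in } s\geq 0.
\end{equation}

Take $s=\sqrt n-k/2$ and let $\xi=s/(k+s+x)$, so that $0<\xi<1$. Given $\mu$, a content $x>-k$ has probability $p_x(\mu)/(1-p(\mu))$. The first formula in (\ref{kerov}) therefore gives
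$$\EE(\xi\mid\mu)\geq p(\mu,s)-p(\mu).$$
The second formula, together with the inequality $s/q+nq/s\geq2\sqrt n$ for $q>0$, gives
$$\EE(\xi\mid\lambda)=\frac sn\Big(k+s-\frac{s}{p(\lambda,s)}\Big)\leq p(\lambda,s)-\frac sn(2\sqrt n-k-s)=p(\lambda,s)-3c.$$
Let $\varphi$ be $1$ on $[0,c]$, $0$ on $[2c,1]$, and linear in between. Multiply the first inequality by $\varphi(p(\mu))$ and the second by $\varphi(p(\lambda))$, and take expectations. By (\ref{slow}) we may replace $\mu$ by $\lambda$ with an error $o(1)$, and we find
$$\EE\,\varphi(p(\lambda))\,(p(\lambda,s)-2c)\leq\EE\,\varphi(p(\lambda))\,(p(\lambda,s)-3c)+o(1).$$
Hence $\EE\,\varphi(p(\lambda))\to0$.
\end{proof}

Write the sum of the $e_\lambda$ over the regular $\lambda$ as $\sum_{y\in S_n}\pi(y)y$. This is a self-adjoint idempotent with real coefficients, so the numbers $\pi(y)^2/\pi(1)$ form a probability distribution on $S_n$.

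\begin{lem}\label{moves}
(a) Let $y$ have the distribution $\pi(y)^2/\pi(1)$. For $r\leq n^{1/7}$ the probability that $y$ fixes $r$ given points is at most $(1-c+o(1))^r$, where the $o(1)$ does not depend on $r$.

(b) Fix $L$. For large $n$, a regular diagram and the transpose of a regular diagram never have $n-L$ boxes in common.
\end{lem}

\begin{proof}
Let $\lambda$ be regular, so that $\lambda_k>0$. At $s=-\lambda_k$ the first formula in (\ref{kerov}) becomes
$$\frac{p(\lambda)}{\lambda_k}=\sum_{x>-k}\frac{p_x(\lambda)}{k-\lambda_k+x},$$
the sum being over the addable boxes. The denominators are distinct positive integers, so the sum is at most $2n^{-1/6}$. Thus $\lambda_k\geq cn^{1/6}/2$. Removing a box from row $i$ multiplies $p$ by $1-l_i^{-2}$. It follows that $p(\mu)\geq c-o(1)$ for every $\mu$ obtained from a regular diagram by removing at most $n^{1/7}$ boxes.

(a) By (\ref{restrict}), $\sum_{y\in S_{n-r}}\pi(y)y=\sum_\mu q_\mu e_\mu$, where $q_\mu$ is the probability that $r$ steps of the growth process lead from $\mu$ to a regular diagram. If $q_\mu\neq0$, then each step leaves the first $k$ rows with probability at least $p(\mu)\geq c-o(1)$. So $q_\mu\leq(1-c+o(1))^r$ for all $\mu$. Now
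$$\sum_{y\in S_{n-r}}\pi(y)^2=\sum_\mu\frac{q_\mu^2d_\mu^2}{(n-r)!}\leq\pi(1)\max_\mu q_\mu .$$

(b) Suppose that $\mu$ has $n-L$ boxes, that it lies in a regular diagram $\lambda$, and that its transpose $\mu'$ lies in a regular diagram too. The probability of adding a box to the first row of $\mu$ is $p(\mu')\geq c-o(1)$. For any diagram this probability is $\prod h/(h+1)$, taken over the hook lengths of the first row, and it is at worst halved when a box is added. For $\lambda$ it is therefore at least $2^{-L}(c-o(1))$. But regularity says that it is at most $n^{-1/6}$.
\end{proof}

\section{The span of the Eulerian cycles.}\label{sec:span}

We return to the spaces $E\subset W$ and the projection $\Pi$ of Section \ref{sec:graphs}. Fix $V\subset G$. We consider a sequence of degree vectors and block sizes such that $N\to\infty$, $N_v=0$ for $v\notin V$, and
\begin{equation}\label{hyp}
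N_v/N\to\beta_v>0,\qquad N_v/k_v^2\to\alpha_v\neq\tfrac14\qquad(v\in V),
\end{equation}
where the $\alpha_v$ are either all finite or all infinite. We call $v$ {\it saturated} if $\alpha_v>1/4$. Until the end of the proof of Proposition \ref{full} we assume that every $v\in V$ is saturated.

Let $Q$ be the projection onto the orthogonal complement of $\Pi E$ in $\Pi W$. For an operator $D$ on $W$ put
$$\tau(D)=\Tr D/\Tr\Pi,\qquad\|D\|_2^2=\tau(D^*D).$$
Our goal is to show that $\tau(Q)\to0$. A real function $F$ on $S_N$ acts on $W$ by multiplying $(\sigma,\omega)$ by $F(\sigma)$. If $\delta=(\sigma,\omega)$ is a uniformly chosen basis vector, then (\ref{diagonal}) gives
\begin{equation}\label{symbol}
\tau(QF)=\EE\Big(F(\sigma)\frac{\|Q\delta\|^2}{\|\Pi\delta\|^2}\Big).
\end{equation}
Define $\Pi'$ in the same way as $\Pi$, but with only the regular diagrams at each vertex. By Lemma \ref{regular} we have $\|\Pi\delta-\Pi'\delta\|=o(\|\Pi\delta\|)$ uniformly in $\delta$. Hence
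\begin{equation}\label{prime}
\tau(Q\Pi'F\Pi')=\tau(QF)+o(\EE|F|).
\end{equation}

For fixed $j\geq0$ and $N>2j$, let $F_j(\sigma)=N-j$ if $\sigma$ has a cycle of length $N-j$, and let $F_j(\sigma)=0$ otherwise. Then $\EE F_j=1$. Since $Q$ kills $E$, we have $\tau(QF_0)=0$. We will show that $F_j$ may be replaced by the constant $1$ when $j$ is large, and then pass from $F_0$ to $F_j$ by induction.

The Frobenius characteristic of $F_j$ is the product of the complete symmetric function of degree $j$ and the power sum of degree $N-j$. So the Murnaghan--Nakayama rule gives $F_j=\sum\pm\chi_\nu$, where $\nu$ runs over the diagrams obtained from the row $(j)$ by adding a border strip of length $N-j$. The diagram $(N)$ occurs with the sign $+$. For each $r\geq2$ there is at most one such $\nu$ with $r$ rows, and it satisfies
\begin{equation}\label{strip}
N-\nu_1=\min(N-j,\ r+j-1).
\end{equation}
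Let $F_{j,L}$ be the sum of the terms with $N-\nu_1\leq L$. Notice that $F_{j,j}=1$.

\begin{lem}\label{truncate}
There are numbers $\varepsilon_L$, independent of $j$ and tending to $0$ as $L\to\infty$, such that
$$\limsup_{N\to\infty}\|\Pi'(F_j-F_{j,L})\Pi'\|_2\leq\varepsilon_L .$$
\end{lem}

\begin{proof}
Let $y=(y_v)\in\prod_vS(I_v)$ have independent components, distributed as in Lemma \ref{moves}. Writing out the trace in the basis of $W$, we get
$$\|\Pi'F\Pi'\|_2^2=\tau(\Pi')\,\EE\,F(\sigma)F(\sigma y).$$
The orthogonality relations now show that the operators $\Pi'\chi_\nu\Pi'$ are mutually orthogonal for the trace form, and that
\begin{equation}\label{ratio}
\|\Pi'\chi_\nu\Pi'\|_2^2\leq\EE\,|\chi_\nu(y)|/d_\nu .
\end{equation}

We use Roichman's bound \cite{Ro}. There are absolute constants $b>0$ and $0<q<1$ such that, for $N>4$ and all $\nu$ and $y$,
$$|\chi_\nu(y)|/d_\nu\leq\max(\nu_1/N,\ \nu_1'/N,\ q)^{b|\supp y|},$$
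where $\supp y$ is the set of points moved by $y$. Put $\ell=N-\max(\nu_1,\nu_1')$. The right hand side is at most $e^{-u|\supp y|}$, where $u=b'\ell/N$ and $0<b'\leq1$ is an absolute constant.

Fix $v\in V$. Select each point of $I_v$ independently with probability $1-e^{-u}$. Given $y_v$, the probability that it fixes all the selected points is $e^{-u|\supp y_v|}$. On the other hand, by Lemma \ref{moves}(a) there is a constant $\kappa<1$ such that, for large $N$ and every $r$, the permutation $y_v$ fixes $r$ given points with probability at most $\kappa^r+N^{-2}$. Hence, for a constant $c_1>0$,
$$\|\Pi'\chi_\nu\Pi'\|_2^2\leq\big(1-(1-\kappa)(1-e^{-u})\big)^{N_v}+N^{-2}\leq e^{-c_1\ell}+N^{-2}.$$

Next suppose that $N-\nu_1'\leq L$. Every constituent of the restriction of $\nu$ to $S(I_v)$ has at most $L$ boxes outside its first column. Its tensor product with the representation $\lambda$ is therefore contained in the representation obtained by restricting $\lambda'$ to $S_{N_v-L}$ and inducing back. So multiplication by $\chi_\nu$ takes the $\lambda$--component of $W$ at $v$ into components having $N_v-L$ boxes in common with $\lambda'$. By Lemma \ref{moves}(b), $\Pi'\chi_\nu\Pi'=0$ for large $N$.

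The remaining terms of $F_j-F_{j,L}$ have $\ell>L$. There are at most $N$ of them, and by (\ref{strip}) each value of $\ell$ other than $N-j$ occurs at most twice. We may take $\varepsilon_L^2=2\sum_{\ell>L}e^{-c_1\ell}$.
\end{proof}

Fix a vertex $v$. If the edge $i$ starts at $v$, let $X_i$ act on $W(\Gamma)$ as left multiplication by
$$\sum_{i'\in O_v,\ i'\neq i}(i\ i').$$
On the other graphs let $X_i=0$. This is a Jucys--Murphy element. It is self-adjoint and commutes with $\Pi$ and $\Pi'$. On the representation $\lambda$ it has the eigenvalue $x$ with multiplicity $d_{\lambda-x}$.

\begin{lem}\label{commute}
Suppose that the $\alpha_v$ are finite. For fixed $j$ and $L$ the norms $\|[X_i,\Pi'F_{j,L}\Pi']\|_2$ are bounded, uniformly in $i$ and $N$.
\end{lem}

\begin{proof}
It is enough to treat one character $\chi=\chi_\nu$ with $N-\nu_1\leq L$, and to bound $\|\Pi[X_i,\chi]\|_2$. If $i$ starts at $v$, then
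$$[X_i,\chi]\sigma=\sum_{i'}\big(\chi(\sigma)-\chi((i\ i')\sigma)\big)\,(i\ i')\sigma .$$
Define $\Pi^{(i)}$ in the same way as $\Pi$, with $S(O_v\setminus\{i\})$ in place of $S(O_v)$. Then $\Pi\leq\Pi^{(i)}$. The vector $\Pi^{(i)}(i\ i')\sigma$ involves only permutations that send $\sigma^{-1}(i')$ to $i$, so these vectors are orthogonal for different $i'$. Each has squared norm $\theta^{-1}\|\Pi\sigma\|^2$, where $\theta=\theta_{N_v-1}$ is bounded below by Lemma \ref{easy}(a). Therefore
$$\|\Pi[X_i,\chi]\|_2^2\leq\theta^{-1}\sum_{i'\neq i}\EE\,\big(\chi(\sigma)-\chi((i\ i')\sigma)\big)^2\leq 2\theta^{-1}N\Big(1-\frac{\chi((1\ 2))}{d_\nu}\Big).$$
The ratio $\chi((1\ 2))/d_\nu$ is the sum of the contents of $\nu$ divided by $\binom N2$, and this is $1-O(1/N)$.
\end{proof}

We now absorb the short cycles. Identity (\ref{absorb}) below plays the part that Razmyslov's absorption of traces by alternating polynomials plays for fixed $k$. It uses the relation between Jucys--Murphy elements and transition probabilities found by Biane \cite{B}.

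\begin{lem}\label{short}
Suppose that the $\alpha_v$ are finite. Then $\tau(QF_j)\to0$ for every fixed $j$.
\end{lem}

\begin{proof}
We use induction on $j$, for all sequences satisfying our hypotheses at once. The case $j=0$ was noted above, so let $j\geq1$. By (\ref{symbol}), $\tau(QF_j)$ is the average of $\|Q\delta\|^2/\|\Pi\delta\|^2$ over the basis vectors with a cycle of length $N-j$. Since $Q$ commutes with relabeling of the edges, we may average only over those in which the edge $N$ lies outside that cycle. We may also fix the endpoint $v$ of the edge $N$.

Lower $N_v$ by one, and mark the objects belonging to the new degree vector with a minus sign. For $1\leq i\leq N$ define
$$J_i:W^-\to W,\qquad J_i(\sigma,\omega)=((i\ N)\sigma,\omega),$$
where $(N\ N)=1$ and $\omega$ is extended by $\omega(N)=v$. For $i<N$ the map $J_i$ inserts the edge $N$ just before the edge $i$, while $J_N$ adds it as a separate loop at $v$. The $J_i$ are isometries with orthogonal images. They commute with the right actions, so $\Pi J_i=\Pi J_i\Pi^-$. For $i<N$ we also have $J_iE^-\subset E$, and hence
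\begin{equation}\label{insert}
QJ_i=QJ_iQ^-\qquad(i<N).
\end{equation}

The vectors in our average are the $J_i\delta$, where $\delta$ is uniform among the basis vectors of $W^-$ with a cycle of length $N-j=(N-1)-(j-1)$, and $i$ is one of the $j$ edges outside that cycle. The ratio $\|\Pi J_i\delta\|^2/\|\Pi^-\delta\|^2=\theta_{N_v-1}$ is bounded below. By (\ref{insert}) and the induction hypothesis the terms with $i<N$ contribute $o(1)$. For $i=N$ we may replace $\delta$ by $f=(\Pi^-)'\delta$. It remains to prove that
\begin{equation}\label{goal}
\EE\,\|QJ_Nf\|^2=o(\|\Pi^-\delta\|^2).
\end{equation}

Fix $\eta>0$ and put $s=\eta\sqrt{N_v}$ and $w=k_v+s$. For $i<N$ define $Z_i$ on $\Pi^-W^-$ to be $(w+X_i^-)^{-1}$ on the graphs in which $i$ starts at $v$, and $0$ on the others. All contents that occur exceed $-k_v$, so $\|Z_i\|\leq1/s$. The relation $(i'\ N)(i\ N)=(i\ N)(i\ i')$ shows that $X_NJ_i=J_N+J_iX_i^-$ when $i$ starts at $v$. Moreover $X_NJ_N$ is the sum of the $J_i$ over these $i$. Hence
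\begin{equation}\label{absorb}
(w+X_N)\Big(J_Nf-\sum_{i<N}J_iZ_if\Big)=J_N\Big(w-\sum_{i<N}Z_i\Big)f .
\end{equation}
Apply $\Pi$ and then $(w+X_N)^{-1}$. Using (\ref{insert}) we obtain
\begin{equation}\label{two}
\|QJ_Nf\|^2\leq2\|R\|^2+2\sum_{i<N}\|Q^-Z_if\|^2,
\end{equation}
where $R=(w+X_N)^{-1}\Pi J_N(w-\sum Z_i)f$.

We first estimate $R$. Write $f=\sum f_\mu$ according to the diagram $\mu$ at $v$. Only regular $\mu$ occur. The operator $w-\sum Z_i$ is central, and by taking its trace and using (\ref{kerov}) we see that it multiplies $f_\mu$ by $s/p(\mu,s)\leq s/c$. By (\ref{restrict}), the component of $J_Nf_\mu$ on which $X_N=x$ has squared norm $p_x(\mu)\|f_\mu\|^2$. These components are mutually orthogonal, and $\Pi$ kills those with $x=-k_v$. Lemma \ref{easy}(b) now gives
$$\frac{\|R\|^2}{\|\Pi^-\delta\|^2}\leq\frac{1}{c^2}\sum_{x>-k_v}\frac{s^2\,\EE\,p_x}{(k_v+s+x)^2}\leq\frac{s}{c^2\sqrt{N_v}}=\frac{\eta}{c^2}.$$

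For the other term of (\ref{two}) we work in $W^-$ and drop the minus signs. Let $D=\Pi'F_{j-1}\Pi'$ and $D_L=\Pi'F_{j-1,L}\Pi'$. Then $D\geq0$ and $\tau(D)\leq1$, and $\tau(QD)\to0$ by (\ref{prime}) and the induction hypothesis. The average of $\|QZ_if\|^2/\|\Pi\delta\|^2$ is
$$\tau(QZ_iDZ_i)=\tau(QDZ_i^2)+\tau(Q[Z_i,D]Z_i).$$
By the Cauchy--Schwarz inequality the two terms on the right are at most $s^{-2}\tau(QD)^{1/2}$ and $s^{-1}\|[Z_i,D]\|_2$ in absolute value. Since $[Z_i,D_L]=-Z_i[X_i,D_L]Z_i$, Lemma \ref{commute} gives, for fixed $L$,
$$\sum_{i<N}\tau(QZ_iDZ_i)\leq\frac{N}{s^2}\Big(\tau(QD)^{1/2}+2\|D-D_L\|_2+O(1/s)\Big).$$
Here $N/s^2$ tends to $1/(\eta^2\beta_v)$. Letting $N\to\infty$ and then $L\to\infty$, we see from Lemma \ref{truncate} that the left hand side tends to $0$. As $\eta$ was arbitrary, (\ref{goal}) follows.
\end{proof}

\begin{prop}\label{full}
If every vertex of $V$ is saturated, then $\dim\Pi E\sim\rk\Pi$.
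\end{prop}

\begin{proof}
Suppose that the $\alpha_v$ are finite. Since $F_{j,j}=1$ and $\|Q\|_2\leq1$, formula (\ref{prime}) and Lemma \ref{truncate} give
$$\tau(Q)\leq\tau(QF_j)+\varepsilon_j+o(1).$$
By Lemma \ref{short}, $\limsup\tau(Q)\leq\varepsilon_j$ for every $j$. So $\tau(Q)\to0$.

Suppose that the $\alpha_v$ are infinite. Then $c\to1$ at each vertex, and by Lemma \ref{moves}(a) the expected number of fixed points of the permutation $y$ in (\ref{ratio}) is $o(N)$. The function $F_{0,L}-1$ is a signed sum of the characters of the hooks $\nu=(N-r,1^r)$, $1\leq r\leq L$. Such a character is an alternating sum of the characters of $\Lambda^i\CC^N$, $i\leq r$. So $|\chi_\nu(y)|$ is at most the number of $y$--invariant sets of size at most $r$, which is $O((1+\phi)N^{r-1})$ if $y$ has $\phi$ fixed points. As $d_\nu=\binom{N-1}{r}$, the right hand side of (\ref{ratio}) tends to $0$. With Lemma \ref{truncate} this gives $\|\Pi'(F_0-1)\Pi'\|_2\to0$. Hence $\tau(Q)=\tau(QF_0)+o(1)=o(1)$.
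\end{proof}

We now allow vertices that are not saturated.

\begin{thm}\label{span}
Assume (\ref{hyp}). Let $\gamma$ be the sum of the $\beta_v$, and $\Pi^\circ$ the product of the $\Pi_v$, over the saturated vertices. Then
$$\dim\Pi E\sim\dim\Pi^\circ E\sim
\begin{cases}
\gamma\rk\Pi&\text{if }\gamma>0,\\
N^{-1}\rk\Pi\sim N^{-1}\dim W&\text{if }\gamma=0.
\end{cases}$$
\end{thm}

\begin{proof}
By the Robinson--Schensted correspondence, $t_n(k)/n!$ is the probability that a random permutation of $n$ letters has no increasing subsequence longer than $k$. The length of the longest one, divided by $\sqrt n$, tends to $2$ in probability \cite{LS,VK}. Hence $t_{N_v}(k_v)\sim N_v!$ if $v$ is not saturated, and $\rk\Pi\sim\rk\Pi^\circ$.

If $\gamma=0$, then $\Pi^\circ$ is the identity and $\dim\Pi^\circ E=\dim W/N$. The compression of $\Pi$ to $E$ has its eigenvalues in $[0,1]$, and by (\ref{diagonal}) its trace is $\rk\Pi/N$. So $\dim\Pi E\geq\rk\Pi/N$, which settles this case.

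Let $\gamma>0$. Since $0\leq\dim\Pi^\circ E-\dim\Pi E\leq\rk\Pi^\circ-\rk\Pi$, it is enough to treat $\Pi^\circ$. For a basis vector $(\sigma,\omega)$ let $I$ be the set of edges that end at saturated vertices. Group the basis vectors according to $I$ and the restrictions of $\sigma$ and $\omega$ to the complement of $I$. Each group spans a subspace stable under $\Pi^\circ$.

If the restriction of $\sigma$ contains a cycle, the group contains no Eulerian cycle. Otherwise let $\bar\sigma$ be the permutation of $I$ obtained by deleting the other edges from the cycles of $\sigma$. The map $(\sigma,\omega)\mapsto(\bar\sigma,\omega|_I)$ is a bijection from the group onto the basis belonging to the degree vector $(N_v)_{v\text{ saturated}}$. It commutes with the right actions at the saturated vertices, and it preserves the number of cycles. By Proposition \ref{full}, the Eulerian cycles of the group span all but a proportion $o(1)$ of its image under $\Pi^\circ$.

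Finally, by exposing the values of $\sigma$ outside $I$ one at a time, we see that the proportion of basis vectors in groups of the second kind is
$$\prod_{i=|I|+1}^N\Big(1-\frac1i\Big)=\frac{|I|}{N}\to\gamma .$$
All the diagonal entries of $\Pi^\circ$ are equal, so these groups carry the same proportion of $\rk\Pi^\circ$.
\end{proof}

\section{The graded codimensions.}\label{sec:codim}

In this section $k_g=ma_g$ with the $a_g$ fixed, $n\to\infty$, and $n/m^2\to\alpha\in(0,\infty]$. We put $N=n+1$ and use the notation (\ref{z}) and (\ref{gamma}). Let $\beta_g=u_g/\alpha$ if $\alpha$ is finite, and $\beta_g=a_g/\sum_ha_h$ otherwise. The function $b\mapsto b(2z-b)$ is injective on $[0,z]$, so in both cases $H$ is the stabilizer of $(\beta_g)$ under left translation.

We begin by finding the degree vectors that dominate the sum (\ref{tG}).

\begin{lem}\label{typical}
Let $\epsilon>0$. The terms of (\ref{tG}) with $|N_g/N-\beta_g|>\epsilon$ for some $g$ make up a proportion of $t_N^G(A)$ that is exponentially small in $N$.
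\end{lem}

\begin{proof}
Only degree vectors supported on $V$ contribute, and there are polynomially many of them. First let $\alpha$ be finite. The large deviation theorem of Deuschel and Zeitouni \cite{DZ} for the lower tail of the longest increasing subsequence says that, as $k\to\infty$ with $r/k^2$ convergent,
$$\log\frac{t_r(k)}{r!}=k^2\psi(r/k^2)+o(k^2),$$
where $\psi(x)=0$ for $x\leq1/4$ and
$$\psi(x)=\int_{1/4}^x\log\frac{u}{(u+1/4)^2}\,du\qquad\text{for } x\geq 1/4.$$
Since $t_r(k)/r!$ is monotone in $r$, this holds uniformly for bounded $r/k^2$. By Stirling's formula the logarithm of a term of (\ref{tG}) is, up to a summand independent of $\NN$,
$$m^2\sum_{g\in V}f_g(N_g/m^2)+o(m^2),\qquad f_g(u)=a_g^2\,\psi(u/a_g^2)-u\log u+u .$$
We have $f_g'(u)=-2\log\sqrt u$ for $u\leq a_g^2/4$, and $f_g'(u)=-2\log(u/a_g+a_g/4)$ for $u\geq a_g^2/4$. So $f_g$ is strictly concave, and $f_g'(u_g)=-2\log(z/2)$ for every $g\in V$. Hence $(u_g)$ is the unique maximum point of $\sum f_g$ among the nonnegative vectors with sum $\alpha$, and the lemma follows in this case.

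Now let $\alpha=\infty$. Let $D_\lambda$ be the dimension of the irreducible $GL_k$--module belonging to $\lambda$. Summing over the diagrams with $r$ boxes and at most $k$ rows, we have $\sum d_\lambda D_\lambda=k^r$ and $\sum D_\lambda^2=\binom{r+k^2-1}{r}$. Therefore
$$k^{2r}\Big/\binom{r+k^2-1}{r}\leq t_r(k)\leq k^{2r}.$$
As $m^2=o(N)$, each term of (\ref{tG}) is $e^{o(N)}$ times the square of $N!\prod k_g^{N_g}/N_g!$. The lemma follows from the concentration of the multinomial distribution.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $G$ be a finite group, and let $A=M_k(\CC)$ have the elementary grading with block sizes $k_g=ma_g$. Let $n\to\infty$ and $n/m^2\to\alpha\in(0,\infty]$, and suppose that $z$ is not one of the $a_g$.

(a) If $z<\min_{g\in V}a_g$, then $\displaystyle c_n^G(A)\sim\frac{|V|^{n+1}}{|H|}\,n!$.

(b) If $z>\min_{g\in V}a_g$, then $\displaystyle c_n^G(A)\sim\frac{\gamma}{|H|}\,t_{n+1}^G(A)$.
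\end{thm}

\begin{proof}
Call a graph {\it typical} if its degree vector is supported on $V$ and $|N_g/N-\beta_g|\leq\epsilon_N$ for all $g$. By Lemma \ref{typical}, if $\epsilon_N\to0$ slowly enough, then the sum of $\rk\Pi_\Gamma$ over the other graphs is $o(t_N^G(A)/N)$. With this error we may omit their projections from the maps in Proposition \ref{reduction}.

For large $N$, a translate $g\Gamma$ of a typical graph is typical exactly when $g\in H$. Let $\rho_H(\Gamma)$ be the rank of $f\mapsto(\Pi_{h\Gamma}f)_{h\in H}$ on $E(\Gamma)$. Then
$$c_n^G(A)=\frac1{|H|}\sum_{\Gamma\text{ typical}}\rho_H(\Gamma)+o\big(t_N^G(A)/N\big).$$

Every sequence of typical degree vectors satisfies (\ref{hyp}), and $v\in V$ is saturated exactly when $a_v<z$. So the number $\gamma$ of Theorem \ref{span} is the one in (\ref{gamma}). Translation by $h\in H$ permutes the saturated vertices and preserves their block sizes. Hence $\Pi_{h\Gamma}\leq\Pi^\circ$ on $W(\Gamma)$, and
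$$\dim\Pi E(\Gamma)\leq\rho_H(\Gamma)\leq\dim\Pi^\circ E(\Gamma).$$
We sum over the graphs with a given degree vector and apply Theorem \ref{span}. Because that theorem holds for every sequence of typical degree vectors, it holds uniformly over them. In case (b) we get $\sum\rho_H(\Gamma)\sim\gamma\,t_N^G(A)$. In case (a) we get
$$\sum\rho_H(\Gamma)\sim\frac{t_N^G(A)}{N}\sim(N-1)!\sum_{\NN\text{ typical}}\frac{N!}{\prod N_g!}.$$
In this case $\beta_g=1/|V|$ for $g\in V$. So if $\epsilon_N\to0$ slowly enough, the last sum is asymptotic to $|V|^N$.
\end{proof}

For the trivial group we have $m=k$, and $z=1$ corresponds to $\alpha=1/4$.

\begin{cor}
Let $\epsilon>0$. As $n\to\infty$ we have $c_n(M_k(\CC))\sim t_{n+1}(k)$ uniformly for $n\geq(\frac14+\epsilon)k^2$, and $c_n(M_k(\CC))\sim n!\sim t_{n+1}(k)/n$ uniformly for $n\leq(\frac14-\epsilon)k^2$.
\end{cor}

\begin{proof}
If either statement failed, it would fail along a sequence on which $n/k^2$ converges in $[0,\infty]$ to a limit other than $1/4$. There is only one graph, so $c_n(M_k(\CC))=\dim\Pi E$, and Theorem \ref{span} gives a contradiction.
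\end{proof}

We end with the simplest grading that has two transitions. Let $G=C_2$ and $(a_g)=(1,2)$. The critical values $z=1$ and $z=2$ correspond to $\alpha=1/2$ and $\alpha=7/4$. Between them $4\alpha=z^2+2z-1$ and $\gamma=(2z-1)/(4\alpha)$. The group $H$ is $C_2$ for $z<1$ and is trivial for $z>1$. Theorem \ref{main} gives the following.

\begin{cor}
Let $A=M_{3m}(\CC)$ have the $C_2$--grading with diagonal blocks of sizes $m$ and $2m$. If $n\to\infty$ and $n/m^2\to\alpha$, then
$$c_n^{C_2}(A)\sim
\begin{cases}
2^n\,n!&\text{if }0<\alpha<\frac12,\\[4pt]
\dfrac{2\sqrt{4\alpha+2}-3}{4\alpha}\;t^{C_2}_{n+1}(A)&\text{if }\frac12<\alpha<\frac74,\\[10pt]
t^{C_2}_{n+1}(A)&\text{if }\frac74<\alpha\leq\infty.
\end{cases}$$
\end{cor}

\end{document}
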